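\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\fl}{{\lfloor d/2\rfloor}}
\newcommand{\ce}{{\lceil d/2\rceil}}
\DeclareMathOperator{\miss}{miss}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\out}{out}

\title{Approximating the $k$-Level in Hyperplane Arrangements\\ of Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a set of $n$ hyperplanes in general position in $\R^d$, for a fixed
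$d\ge3$, and put $r=n/k$. For $d=3$, Har-Peled, Kaplan and Sharir found a terrain of
$O(r/\eps^3)$ triangles between the levels $k$ and $(1+\eps)k$ of the arrangement. We
construct such a terrain in every dimension, with each simplex crossed by at most
$\eps k$ hyperplanes. It has $O(\Phi/(\eps k)^d)$ simplices, where $\Phi$ is a weighted
count of the vertices near level $k$. For every arrangement this is optimal up to a
constant factor, on average over nearby levels. In the worst case the size is
$O(r^{\fl}/\eps^{d-1/d})$, and $O(r/\eps^{5/2-c_0})$ for $d=3$, with $c_0>0$, while
$\Omega(r^{\fl}/\eps^{d-1})$ simplices may be needed. In particular, shallow cuttings of
optimal size $O(r^{\fl})$ can be made of disjoint vertical prisms in every dimension.
The main tool is a sparse monotone threshold function for set systems of bounded
VC-dimension.
\end{abstract}

\section{Introduction}

\paragraph{Shortcutting a level.}
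A level in an arrangement of lines is a polygonal chain. Matou\v{s}ek \cite{Mat90}
simplified it by keeping one vertex in $j$, which moves it across only $O(j)$ lines.
Har-Peled, Kaplan and Sharir \cite{HKS} found the analogue for planes, where the
complexity drops by a factor of about $j^2$. Their proof relies on planar separators and
on pseudo-disks, so it needs the level to be two-dimensional. This paper gives a different
construction that works in every dimension, together with a matching lower bound.

\paragraph{Cuttings.}
Fix $d\ge3$; implicit constants may depend on $d$. Let $H$ be a set of $n\ge2d$
non-vertical hyperplanes in $\R^d$ in \emph{general position}: every $d$ of them meet in
exactly one point, and no $d+1$ have a common point. Write $\A(H)$ for their arrangement.
A hyperplane \emph{crosses} a convex set if the set has points strictly on both sides of
it. Simplices are closed, and may have some of their vertices at infinity. A hyperplane
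that meets a simplex without crossing it contains one of its finite vertices, so there are
at most $d(d+1)$ such hyperplanes in $H$.

A \emph{$(1/r)$-cutting} is a partition of $\R^d$ into simplices with disjoint interiors,
each crossed by at most $n/r$ hyperplanes. Chazelle and Friedman \cite{CF} proved that
$O(r^d)$ simplices suffice, for every $r\ge1$.

\paragraph{Shallow cuttings.}
The \emph{level} $\lambda(q)$ of a point $q$ is the number of hyperplanes strictly below
it. Viewing the hyperplanes as functions on $\R^{d-1}$, the \emph{$k$-level} $L_k$ is the
graph of their $(k+1)$st smallest value. Clarkson and Shor \cite{CS} showed that
$O(n^{\fl}(k+1)^{\ce})$ vertices have level at most $k$, and that this is tight.
Matou\v{s}ek \cite{Mat92} showed that the region on and below $L_k$ can be covered by
$O((n/k)^{\fl})$ simplices, each crossed by at most $k$ hyperplanes. This is a
\emph{shallow cutting}.

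A shallow cutting is \emph{vertical} if its cells are downward unbounded prisms with
disjoint interiors, each crossed by $O(k)$ hyperplanes. For $d=3$, Chan \cite{Chan}
obtained vertical shallow cuttings of optimal size by taking the convex hull of the
vertices of an ordinary one; see also \cite{CT}. For $d\ge4$ a convex hull can have far
more facets than vertices, and we know of no earlier vertical construction of optimal size.

\paragraph{Approximating a level.}
A \emph{terrain} is the graph of a continuous function on $\R^{d-1}$. The main theorem of
\cite{HKS} gives, for $d=3$ and $r=n/k$, a terrain of $O(r/\eps^3)$ triangles between the
levels $k$ and $(1+\eps)k$, each triangle crossed by at most $\eps k$ planes. In higher
dimensions, or for curved surfaces, one can take a level in a random sample \cite{HS},
at the cost of logarithmic factors. In this way Kaplan et al.\ \cite{KMRSS} obtain
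complexity $O(r\eps^{-5}\log^2n)$ for bivariate algebraic functions whose lower envelopes
have linear complexity.

\subsection{Our results}

Let $k\ge0$ and $j\ge1$ be integers with $k+j\le n$. A \emph{$(k,j)$-approximation} is a
terrain between $L_k$ and $L_{k+j-1}$, partitioned into $(d-1)$-simplices with disjoint
relative interiors, each crossed by at most $j$ hyperplanes. As in a cutting, the
simplices need not meet face to face. Their number is the \emph{size}, and $\opt(k,j)$
denotes the smallest possible size for the given $H$. Put
\[
  \Phi(k,j)=\sum_{v}e^{-|\lambda(v)-k|/j},
\]
where $v$ ranges over the vertices of $\A(H)$. Our main result
(Theorem~\ref{thm:main}) is that, in every dimension and for every $H$, $k$ and $j$,
\[
  \opt(k,j)=O\bigl(\Phi(k,j)/j^d\bigr).
\]
The reverse inequality also holds for every $H$, once both sides are averaged over nearby
levels (Theorem~\ref{thm:lower}).

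Taking $j\approx\eps k$ and inserting the recent bounds of Cao, Qi and Wang
\cite{CQW1,CQW2}, we get terrains between the levels $k$ and $(1+\eps)k$ of size
\[
  O\bigl(r^{\fl}/\eps^{\,d-1/d}\bigr)\quad\text{for every $d$},\qquad
  O\bigl(r/\eps^{\,5/2-c_0}\bigr)\quad\text{for $d=3$},
\]
where $c_0>0$ is an absolute constant. The dependence on $r$ is optimal, and the prisms
below the simplices form a vertical shallow cutting. The average level needs only
$O(r^{\fl}/\eps^{d-1})$ simplices. For the curved surfaces of \cite{KMRSS} we get a terrain
with $O(r/\eps^3)$ vertices. We also reduce the storage of the approximate range counting
structure of \cite{HKS} from $O(n/\eps^{8/3})$ to $O(n/\eps^2)$.

For planes in $\R^3$, the improved worst-case size could also be derived by inserting the
bound of \cite{CQW1} into the construction of \cite{HKS}. The new method is needed for
$d\ge4$ and for curved surfaces. Our proof is an existence proof, and we do not give an
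efficient algorithm. Nor do we find the numerical value of the best worst-case exponent of
$1/\eps$. We show that it is at least $d-1$, with equality if and only if levels have
$n^{d-1+o(1)}$ vertices, which is the $k$-set conjecture (Corollary~\ref{cor:kset}).

\paragraph{Sketch of our technique.}
Identify a point with the set of hyperplanes below it. Suppose that a monotone Boolean
function $f$ is $0$ on all such sets of size at most $k$, and $1$ on all those of size at
least $k+j$. Then the boundary between its two values is a terrain in the required range
of levels. We choose $f$ at random so that, near any given vertex of $\A(H)$, it depends
on all $d$ hyperplanes through that vertex with probability only $O(j^{-d})$. To
triangulate the terrain we use a cutting that has few simplices near level $k$. Inside
each of them the terrain has constant expected complexity.

\paragraph{Sparse thresholds.}
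It is easy to build $f$ from a sample that hits all large differences between two of our
sets. Such a sample is an $\eps$-net, and in general it must be too large by a logarithmic
factor \cite{PT}. We avoid this loss by making each set responsible for only a small part
of its differences from the others. Most sets are then served by a sample of density
$O(1/j)$, and the rare exceptions use denser samples. The responsibilities come from the
one-inclusion graphs of Haussler, Littlestone and Warmuth \cite{HLW}, which remove a
similar logarithm in learning theory and in Haussler's packing lemma \cite{Hau}. Repairing
the rare failures of a sparse sample is an idea familiar from \cite{CF} and from
quasi-uniform sampling \cite{Var}.

\paragraph{Paper organization.}
Section~\ref{sec:thr} constructs the threshold function. Section~\ref{sec:level} turns it
into approximate levels and shallow cuttings. The lower bounds are in
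Section~\ref{sec:lower}, and the applications in Section~\ref{sec:app}.

\section{Sparse monotone thresholds}\label{sec:thr}

In this section $H$ is any finite set, $\F$ is a family of subsets of $H$ of VC-dimension
at most $\delta$, where $\delta\ge1$, and constants may depend on $\delta$. Fix integers
$k\ge0$ and $j\ge1$. A set $X\in\F$ is \emph{low} if $|X|\le k$, and \emph{high} if
$|X|\ge k+j$.

\subsection{Preliminaries}

A \emph{$p$-sample} contains each element of $H$ independently with probability $p$. Let
$\D=\{X\setminus Y: X,Y\in\F\}$, a family of VC-dimension $O(\delta)$. We use four known
facts.

\begin{enumerate}
\item[(F1)] For $S\subseteq H$, join two traces $X\cap S$ and $Y\cap S$, with $X,Y\in\F$,
if they differ in exactly one element. This \emph{one-inclusion graph} has an orientation
with all out-degrees at most $\delta$ \cite{HLW,Hau}.
\item[(F2)] Let $0<\theta\le1$. If members of $\F$ agree outside a set of at most $N$
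elements, and any two of them differ in more than $\theta N$ elements, then there are
$O(\theta^{-\delta})$ of them \cite{Hau}.
\item[(F3)] For any probability measure, the chance that $N$ independent draws all miss
some $Z\in\D$ of measure at least $\theta$ is at most $C\theta^{-C}e^{-c\theta N}$, for
constants $C,c>0$ \cite{HW,BEHW}.
\item[(F4)] An increasing function and a decreasing function of independent random
variables have nonpositive covariance \cite{Har}.
\end{enumerate}

Call the numbers $2j,4j,8j,\ldots$ the \emph{scales}. In the next lemma, $\mu_X^m(h)$
measures the responsibility of $X$ for the element $h$.

\begin{lemma}\label{lem:mu}
For each scale $m$ there are measures $\mu^m_X$ on $H$, one for each $X\in\F$, such that
\begin{enumerate}
\item[\rm(a)] $\mu^m_X(H)\le\delta$, and $\mu^m_X(h)\le1/m$ for each $h\in H$;
\item[\rm(b)] $|\mu^m_X(Z)-\mu^m_Y(Z)|\le\delta|X\sd Y|/m$ for each $Z\subseteq H$;
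\item[\rm(c)] if $|X\sd Y|\le m$ and $h\in X\sd Y$, then
$\mu^m_X(h)+\mu^m_Y(h)\ge1/(3m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an orientation as in (F1) for every $S$. Label each edge by the element in which its
ends differ, and let $\out(S,X)\subseteq S$ be the set of labels of the edges leaving
$X\cap S$. Define $\mu^m_X(h)=\Pr[h\in\out(S,X)]$, where $S$ is a $(1/m)$-sample. Then (a)
is immediate. We have $\out(S,X)=\out(S,Y)$ unless $S$ meets $X\sd Y$, which gives (b).
For (c), the event $S\cap(X\sd Y)=\{h\}$ has probability at least
$\frac1m(1-\frac1m)^{m-1}\ge\frac1{3m}$. On this event the two traces are joined by an
edge labeled $h$, and this edge leaves one of them.
\end{proof}

For $X\in\F$ and $R\subseteq H$, put
\[
  \miss_m(X,R)=\max\{\mu^m_X(Z): Z\in\D,\ Z\cap R=\emptyset\},\qquad
  \miss(X,R)=\max_m\,\miss_m(X,R).
\]
The second maximum is over all scales, and exists because $\miss_m(X,R)\le|H|/m$. Both
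quantities can only decrease as $R$ grows, and they vanish for $R=H$.

\begin{lemma}\label{lem:miss}
Let $X,Y\in\F$.
\begin{enumerate}
\item[\rm(a)] $|\miss(X,R)-\miss(Y,R)|\le\delta|X\sd Y|/(2j)$.
\item[\rm(b)] If $R$ is a $p$-sample and $0<\eta\le1$, then
$\Pr[\miss_m(X,R)\ge\eta]\le C\eta^{-C}e^{-c\eta pm}$, for constants $C,c>0$.
\item[\rm(c)] Suppose that $|X|\ge|Y|$ and that $X\setminus Y$ is disjoint from $R$. Let
$m$ be the smallest scale with $m\ge|X\sd Y|$. If $\miss_m(X,R)$ and $\miss_m(Y,R)$ are
both less than $\eta$, where $\eta\le1/24$, then $m=2j$ and $|X\sd Y|<24\eta j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from Lemma~\ref{lem:mu}(b), since every scale is at least $2j$.

For (b), make $\mu^m_X/\delta$ a probability measure by putting the missing mass on a dummy
element. Draw from it $N$ times, where $N$ is Poisson with mean $\delta pm$. The elements
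of $H$ are then drawn independently of one another, and $h$ is drawn with probability at
most $pm\mu^m_X(h)\le p$. So we may couple the draws with $R$ in such a way that $R$
contains every drawn element of $H$. Now apply (F3) with $\theta=\eta/\delta$, and use
$\E\,e^{-xN}=\exp(-\delta pm(1-e^{-x}))\le e^{-x\delta pm/2}$ for $0\le x\le1$.

For (c), the set $Z=X\setminus Y$ has at least $|X\sd Y|/2$ elements. By
Lemma~\ref{lem:mu}(c),
\[
  2\eta>\mu^m_X(Z)+\mu^m_Y(Z)\ge|X\sd Y|/(6m).
\]
Hence $|X\sd Y|<12\eta m\le m/2$. By the choice of $m$, this forces $m=2j$.
\end{proof}

\subsection{Construction}

For $t=0,1,2,\ldots$, put
\[
  \eta_t=(24\delta)^{-t-1},\qquad p_t=\min\{1,\ \eta_t^{-2}/j\}.
\]
Give the elements of $H$ independent uniform priorities in $[0,1]$, and let $R_t$ consist
of those with priority at most $p_t$. Thus $R_0\subseteq R_1\subseteq\cdots$, and $R_t=H$
for large $t$. The \emph{grade} $g(X)$ of $X\in\F$ is the least $t$ with
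$\miss(X,R_t)<\eta_t$.

Each high or low set contributes one rule, to be applied to an input $X\subseteq H$:
\begin{itemize}
\item a high set $Q$ gives the rule ``if $Q\setminus X$ is disjoint from $R_{g(Q)}$,
output $1$'';
\item a low set $P$ gives the rule ``if $X\setminus P$ is disjoint from $R_{g(P)}$,
output $0$''.
\end{itemize}
List the rules by \emph{decreasing} grade, breaking ties arbitrarily. Let $f(X)$ be the
output of the first rule that applies to $X$, or $0$ if none applies. Define $f_t$ in the
same way from the rules of grade at most $t$. Note that $f_t(X)$ depends only on
$X\cap R_t$.

\subsection{Analysis}

The next two lemmas hold for every choice of priorities.

\begin{lemma}\label{lem:correct}
The function $f$ is monotone. If $Y$ is high and $t\ge g(Y)$, then $f(Y)=f_t(Y)=1$. If
$Y$ is low and $t\ge g(Y)$, then $f(Y)=f_t(Y)=0$.
\end{lemma}

\begin{proof}
Let $X\subseteq X'$. A rule with output $1$ that applies to $X$ also applies to $X'$, and
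a rule with output $0$ that applies to $X'$ also applies to $X$. So $f(X)=1$ implies
$f(X')=1$.

The rule of $Y$ applies to $Y$. Hence, in either list, the first rule that applies to $Y$
has some grade $s\ge g(Y)$. Suppose that its output is wrong. Then there are a high set $Q$
and a low set $P$, both of grade at most $s$, such that $Q\setminus P$ is disjoint from
$R_s$. Both $\miss(Q,R_s)$ and $\miss(P,R_s)$ are less than $\eta_0\le1/24$. So
$|Q\sd P|<j$ by Lemma~\ref{lem:miss}(c), whereas $|Q|-|P|\ge j$.
\end{proof}

Call $X\in\F$ \emph{$t$-safe} if $\miss(X,R_s)<\eta_s/2$ for all $s\ge t$. Rules of high
grade have no effect on a safe set, however many of them there are.

\begin{lemma}\label{lem:safe}
If $X$ is $t$-safe, then $f(X)=f_t(X)$.
\end{lemma}

\begin{proof}
We have $g(X)\le t$, so Lemma~\ref{lem:correct} settles the case where $X$ is high or low.
Assume that $k<|X|<k+j$, and suppose that the rule of a set $Y$ of grade $s>t$ applies to
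$X$. If $Y$ is high, then $|Y|\ge|X|$ and $Y\setminus X$ misses $R_s$. If $Y$ is low, then
$|X|\ge|Y|$ and $X\setminus Y$ misses $R_s$. In both cases Lemma~\ref{lem:miss}(c), with
$\eta=\eta_s$, gives $|X\sd Y|<24\eta_sj$. By Lemma~\ref{lem:miss}(a),
\[
  \miss(Y,R_{s-1})\le\miss(X,R_{s-1})+12\delta\eta_s
  <\tfrac12\eta_{s-1}+\tfrac12\eta_{s-1}.
\]
This contradicts $g(Y)=s$. So no rule of grade above $t$ applies to $X$.
\end{proof}

\subsection{The result}

\begin{theorem}\label{thm:threshold}
There is a random monotone function $f\colon2^H\to\{0,1\}$, always equal to $0$ on the low
sets and to $1$ on the high sets, with the following property. Let $\G\subseteq\F$ be a
fixed family whose members agree outside a set $I$ with $|I|\le Aj$, where $A\ge1$. Then
there is a random set $J\subseteq I$ such that $f(X)$ is determined by $X\cap J$ for
$X\in\G$, and
\[
  \Pr[S\subseteq J]=O(j^{-|S|})\qquad\text{for every } S\subseteq I.
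\]
The implicit constant depends only on $\delta$, $A$ and $|S|$.
\end{theorem}

\begin{proof}
Let $\tau$ be the least $t$ for which all members of $\G$ are $t$-safe, and put
$J=I\cap R_\tau$. On $\G$ we have $f=f_\tau$, by Lemma~\ref{lem:safe}, so $f(X)$ is
determined by $X\cap J$.

For each $s$, fix a maximal subfamily $\G_s\subseteq\G$ in which any two members differ in
more than $\eta_sj/(2\delta)$ elements. By (F2), $|\G_s|=O(\eta_s^{-\delta})$. If some
$X\in\G$ has $\miss(X,R_s)\ge\eta_s/2$, then some $Y\in\G_s$ has
$\miss(Y,R_s)\ge\eta_s/4$, by Lemma~\ref{lem:miss}(a). This is impossible when $p_s=1$.
Otherwise $\eta_sp_sj=1/\eta_s$, and we sum Lemma~\ref{lem:miss}(b) over $\G_s$ and over
the scales. With new constants $C,c>0$, this gives
\[
  \Pr[\tau\ge t]\le\sum_{s\ge t-1}C\eta_s^{-C}e^{-c/\eta_s}\qquad(t\ge1).
\]
The event $\tau\ge t$ is increasing in the priorities, and the event $S\subseteq R_t$ is
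decreasing. By (F4),
\[
  \Pr[S\subseteq J]\le\sum_{t\ge0}\Pr[S\subseteq R_t]\,\Pr[\tau\ge t]
  \le j^{-|S|}\sum_{t\ge0}\eta_t^{-2|S|}\Pr[\tau\ge t].
\]
The last sum is bounded, because $1/\eta_t$ grows geometrically.
\end{proof}

\section{Construction of approximate levels and shallow cuttings}\label{sec:level}

We return to hyperplanes. The construction uses the following lemma, which is proved in
Section~\ref{sec:cut}. For a point $q$ put $\omega(q)=e^{-|\lambda(q)-k|/j}$, and for a
simplex $\Delta$ let $\omega(\Delta)$ be the maximum of $\omega$ over $\Delta$.

\begin{lemma}\label{lem:cut}
For every $k$ and every $1\le j\le n$, there is a partition $\Xi$ of $\R^d$ into simplices
with disjoint interiors, each crossed by at most $j$ hyperplanes, such that
$\sum_{\Delta\in\Xi}\omega(\Delta)=O(\Phi(k,j)/j^d)$.
\end{lemma}

Let $H_\Delta$ be the set of hyperplanes that meet $\Delta$, so that
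$|H_\Delta|\le j+d(d+1)$. To share out the boundaries, fix a direction $w$ parallel to no
facet of a simplex of $\Xi$. Let $\Delta^*$ consist of the points $q$ such that
$q+\theta w$ is interior to $\Delta$ for all small $\theta>0$. The sets
$\Delta^*\subseteq\Delta$ are convex and form a partition of $\R^d$.

\subsection{The construction}\label{sec:con}

\paragraph{From a threshold to a terrain.}
Let $B(q)$ be the set of hyperplanes strictly below $q$, and let $\bar B(q)$ also include
those through $q$. The family $\F=\{B(q):q\in\R^d\}$ has VC-dimension at most $d$, since
$d+1$ hyperplanes form fewer than $2^{d+1}$ cells. It contains $\emptyset$, $H$, and every
$\bar B(q)$. Take $f$ from Theorem~\ref{thm:threshold}, and define
\[
  T(x)=\min_{S:\,f(S)=1}\ \max_{h\in S}\,h(x),\qquad x\in\R^{d-1}.
\]
Since $f(\emptyset)=0$ and $f(H)=1$, this is a finite continuous function. Let $q=(x,z)$.
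By monotonicity, $T(x)<z$ if and only if $f(B(q))=1$, and $T(x)\le z$ if and only if
$f(\bar B(q))=1$. Identifying $T$ with its graph, we get
\begin{equation}\label{eq:on}
  q\in T\iff f(B(q))=0\ \text{ and }\ f(\bar B(q))=1 .
\end{equation}
So every $q\in T$ has $|B(q)|\le k+j-1$ and $|\bar B(q)|\ge k+1$. That is, $T$ lies
between $L_k$ and $L_{k+j-1}$. In particular, $\omega\ge e^{-d}$ on $T$.

\paragraph{Triangulating the terrain.}
Fix $\Xi$ as in Lemma~\ref{lem:cut} before choosing $f$. Only simplices with
$\omega(\Delta)\ge e^{-d}$ can meet $T$, and there are $O(\Phi(k,j)/j^d)$ of them. For
each such $\Delta$, apply Theorem~\ref{thm:threshold} with $I=H_\Delta$ and
$\G=\{B(q),\bar B(q):q\in\Delta\}$, and let $J_\Delta$ be the resulting set. For every
fixed $\nu$, the expected number of $\nu$-element subsets of $J_\Delta$ is
$O(|H_\Delta|^\nu j^{-\nu})=O(1)$. Hence every fixed moment of $|J_\Delta|$ is bounded.

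By \eqref{eq:on}, whether a point of $\Delta$ lies on $T$ depends only on the relatively
open face $\varphi$ of $\A(J_\Delta)$ that contains it. Thus $T$ is a disjoint union of
convex sets of the form $\varphi\cap\Delta^*$. The closures of those of dimension $d-1$
cover $T$, and we triangulate each of them. The number of simplices produced inside
$\Delta$ is bounded by a polynomial in $|J_\Delta|$, so its expectation is $O(1)$. A
hyperplane that crosses one of these simplices also crosses $\Delta$. Choosing an outcome
whose size is at most the expectation, we obtain our main result.

\begin{theorem}\label{thm:main}
Let $H$ be a set of $n\ge2d$ non-vertical hyperplanes in general position in $\R^d$, and
let $k\ge0$ and $j\ge1$ satisfy $k+j\le n$. Then $\A(H)$ has a $(k,j)$-approximation of
size $O(\Phi(k,j)/j^d)$. It is contained in the union of the hyperplanes of $H$.
\end{theorem}

Extend each simplex of the terrain downwards to a prism. The prisms have disjoint
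interiors and cover the region on and below $L_k$. A hyperplane that crosses a prism either
crosses its top simplex or passes strictly below the relative interior of that simplex. So
each prism is crossed by fewer than $k+2j$ hyperplanes.

\subsection{Worst-case bounds}

Let $\gamma=1/d$ for $d\ge4$. For $d=3$ let $\gamma=1/2+c_0$, where $c_0>0$ is the constant
from \cite{CQW1} that appears in the next proof.

\begin{lemma}\label{lem:band}
In an arrangement of $N$ hyperplanes in general position, the number of vertices whose
levels lie in a given band of $b$ consecutive integers is $O(N^d(b/N)^\gamma)$.
\end{lemma}

\begin{proof}
Map each hyperplane $h$ to the point $(\nabla h,h(0))$. A vertex of level $i$ becomes a
$(d-1)$-simplex, spanned by $d$ of these points, with exactly $i$ points below its
hyperplane. For $d=3$, Cao, Qi and Wang \cite[Theorem~1.2]{CQW1} bound the number of such
triangles with level in $\{i,\ldots,i+b-1\}$, where $i+b\le N$, by
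$O(N(i+b)^{3/2-c_0}b^{1/2+c_0})$. This implies the claim.

For general $d$ we use the usual reduction to point selection. Project the $V$ simplices of
the band vertically to $\R^{d-1}$, where any $d$ of the projected points are affinely
independent. By the sharp second selection lemma \cite[Theorem~1.1]{CQW2}, some point is
interior to $\Omega(V^d/N^{d(d-1)})$ of the projections, and we may take it to be generic.
By the Lov\'asz lemma, in the form proved by Welzl \cite{Wel}, a generic vertical line
meets at most $\binom{i+d-1}{d-1}=O(N^{d-1})$ simplices of level $i$. Hence
$V^d/N^{d(d-1)}=O(bN^{d-1})$, as required.
\end{proof}

Let $j\le\kappa<n$, and take a shallow cutting for the level $\kappa$. Each of its simplices
meets $O(\kappa)$ hyperplanes, and the other hyperplanes shift all levels in that simplex by
the same amount. By Lemma~\ref{lem:band}, a band of $j$ levels, none exceeding $\kappa$,
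therefore has $O((n/\kappa)^{\fl}\kappa^{d-\gamma}j^\gamma)$ vertices.

Now let $j\le k$, and split the levels into bands of width $j$, starting at $k$ and going in
both directions. The $i$th band in either direction has weight $O(e^{-i})$, and for it we
can take $\kappa=\min\{n-1,(i+2)k\}$. Summing over $i$ gives
\[
  \Phi(k,j)/j^d=O\bigl((n/k)^{\fl}(k/j)^{d-\gamma}\bigr).
\]
Take $j=\lfloor\eps k\rfloor$. We may assume that $\eps\ge1/k$, since a smaller $\eps$ asks
for $L_k$ itself, which is the case $j=1$.

\begin{theorem}\label{thm:eps}
Let $1/k\le\eps\le1$ and $(1+\eps)k<n$, and put $r=n/k$. There is a terrain between the
levels $k$ and $(1+\eps)k$ of $\A(H)$ that consists of
\[
  O\bigl(r/\eps^{\,5/2-c_0}\bigr)\ \text{ triangles if $d=3$},\qquad
  O\bigl(r^{\fl}/\eps^{\,d-1/d}\bigr)\ \text{ simplices if $d\ge4$},
\]
each crossed by at most $\eps k$ hyperplanes. The prisms below these simplices form a
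vertical shallow cutting in which each prism is crossed by at most $(1+2\eps)k$
hyperplanes.
\end{theorem}

\subsection{A cutting with few simplices near a given level}\label{sec:cut}

We prove Lemma~\ref{lem:cut} by the two-stage scheme of \cite{CF}, charging each simplex of
the first stage to one of its vertices. A similar charging is used in \cite{CQW1} to compare
nested bands of levels. Here we choose the triangulation so that the charged vertex alone
controls how many hyperplanes cross the simplex.

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
A \emph{line} of the arrangement is an intersection of $d-1$ hyperplanes. A \emph{site} is
a vertex, or one of the two ends of a line, regarded as a point at infinity. The level,
weight and incident cells of an end are those of the unbounded edge of $\A(H)$ that leads
to it. A site has at most $2^d$ incident cells. We identify each cell of $\A(H)$ with the
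set $X\in\F$ of hyperplanes below it.

Let $R$ be a $p$-sample, where $p=\min\{1,\rho/j\}$ and $\rho$ is a large constant. The
\emph{excess} $\chi(v)$ of a site $v$ is the smallest scale such that
$\miss_m(X,R)<1/24$ for all scales $m>\chi(v)$ and all cells $X$ incident to $v$. By
Lemma~\ref{lem:miss}(b), for each scale $m>2j$ we have
$\Pr[\chi(v)\ge m]=O(e^{-c\rho m/j})$, with $c>0$ independent of $\rho$. (If $p=1$, this
probability is $0$.) Fix $\rho$ so large that
\[
  K(v)=(\chi(v)/j)^d\,e^{d\chi(v)/j}
\]
has expectation $O(1)$, and that $|R|\ge d$ with probability at least $1/2$. The latter is
possible because $j\le n$.

Suppose that $|R|\ge d$. Each cell $C$ of $\A(R)$, with its points at infinity added, is
then projectively a simple polytope whose vertices are sites of $\A(R)$. Order the sites by
increasing excess. Triangulate the faces of $C$ by increasing dimension, coning each face
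from its first vertex over those of its facets that do not contain that vertex. A
$d$-simplex of this triangulation is determined by a chain of faces
$F_0\subset F_1\subset\cdots\subset F_d=C$, and is spanned by their first vertices. Its
last vertex is therefore $F_0$. It follows that each site is the last vertex of at most
$2^dd!$ simplices.

Let $\sigma\subseteq C$ be a simplex with last vertex $v$. For each vertex $u$ of $\sigma$,
let $X_u$ be the cell of $\A(H)$ that lies in $C$ and is incident to $u$. These sets have
the same intersection with $R$, and $\chi(u)\le\chi(v)$. We claim that
$|X_u\sd X_v|\le\chi(v)$. Otherwise the smallest scale $m\ge|X_u\sd X_v|$ exceeds both
excesses, and Lemma~\ref{lem:miss}(c) gives $m=2j$, a contradiction.

A hyperplane that crosses $\sigma$ strictly separates two of its vertices, so it belongs to
some $X_u\sd X_v$. Hence at most $d\chi(v)$ hyperplanes cross $\sigma$, and all levels in
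$\sigma$ are within $d\chi(v)+O(1)$ of $\lambda(v)$. Take a cutting of these hyperplanes in
which each simplex is crossed by at most $j$ of them, clip it to $\sigma$, and triangulate
the pieces. This divides $\sigma$ into $O((\chi(v)/j)^d)$ simplices of total weight
$O(K(v)\omega(v))$. Let $\Xi$ consist of all these simplices.

The total weight of $\Xi$ is $O(\sum_vK(v)\omega(v))$, summed over the sites of $\A(R)$. A
given vertex is a site of $\A(R)$ with probability $p^d$, and a given end with probability
$p^{d-1}$. These events are increasing in $R$, whereas $K(v)$ is decreasing. By (F4), the
expectation of the sum is
\[
  O\Bigl(j^{-d}\,\Phi(k,j)+j^{-(d-1)}\sum_{v\text{ an end}}\omega(v)\Bigr).
\]
Each line has $n-d+1\ge j/2$ vertices. The $\lceil j/2\rceil$ vertices nearest to an end
have weights within a constant factor of the weight of that end, and each vertex serves at
most $2d$ ends in this way. So the ends have total weight $O(\Phi(k,j)/j)$. Conditioning on
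$|R|\ge d$ at most doubles the expectation, and the lemma follows.
\end{proof}

\subsection{Extension to general surfaces}

The definition of $T$ makes no use of linearity. Let $H$ now be a set of $n$ continuous
functions on $\R^{d-1}$ for which $\{B(q):q\in\R^d\}$ has bounded VC-dimension, as holds for
semi-algebraic functions of bounded complexity. Assume that no point lies on more than $d$
graphs, and that only finitely many points, the vertices, lie on $d$ graphs. A \emph{vertex
of a terrain} is a point of it near which the terrain cannot be covered by $d-1$ of the
graphs.

\begin{theorem}
Let $k+j\le n$, and suppose that $V$ vertices lie on or between $L_k$ and $L_{k+j-1}$. Then
the union of the graphs contains a terrain between these two levels with $O(V/j^d)$
vertices.
\end{theorem}

\begin{proof}
Define $T$ as in Section~\ref{sec:con}. Each of its vertices is one of the $V$ given points.
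Let $v$ be such a point. Apply Theorem~\ref{thm:threshold} with $I$ the set of the $d$
functions through $v$, and with $\G$ the members of $\F$ that agree with $B(v)$ outside $I$.
By \eqref{eq:on}, for each point $q\in T$ near $v$, the sets $B(q)$ and $\bar B(q)$ differ
on $J$. So the graphs in $J$ cover $T$ near $v$. Thus $v$ is a vertex of $T$ only if $J=I$,
which has probability $O(j^{-d})$.
\end{proof}

For bivariate functions all of whose subfamilies have lower envelopes of linear complexity,
$V=O(nk^2)$ when $j\le k$ \cite{CS}. This gives a terrain with $O(r/\eps^3)$ vertices between
the levels $k$ and $(1+\eps)k$.

\section{Lower bounds}\label{sec:lower}

\subsection{Optimality for every arrangement}

\begin{theorem}\label{thm:lower}
There is an integer $a=a(d)$ such that, for every set $H$ of $n$ hyperplanes in general
position, every $k$, and every $1\le j\le n/a$,
\[
  \sum_{i=0}^{\lfloor n/j\rfloor-1}e^{-|ij-k|/(aj)}\,\opt(ij,j)
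  =\Theta\bigl(\Phi(k,aj)/j^d\bigr).
\]
\end{theorem}

\begin{proof}
We take $a\ge d(d+1)$, and write $s=aj$ and $\Phi=\Phi(k,s)$. The upper bound follows from
Theorem~\ref{thm:main}, because for every $\lambda$,
\[
  \sum_ie^{-|ij-k|/s}e^{-|\lambda-ij|/j}
  \le e^{-|\lambda-k|/s}\sum_ie^{-|\lambda-ij|/(2j)}=O(e^{-|\lambda-k|/s}).
\]

For the lower bound, apply Lemma~\ref{lem:cut} with $s$ in place of $j$, also in the
definition of $\omega$. We get $\sum_\Delta\omega(\Delta)\le C_0\Phi/s^d$, where $C_0$
depends only on $d$, and $|H_\Delta|\le2s$ for every $\Delta$. Let $V_\Delta$ be the set of
vertices in $\Delta^*$. Call a line of the arrangement \emph{steep in $\Delta$} if it
contains two vertices of $V_\Delta$ whose levels differ by at least $2j+d$. Let $S_\Delta$ be
the number of such lines, and put $\theta=1/(2^{d+1}C_0)$. We claim that, if $a$ is large
enough,
\begin{equation}\label{eq:steep}
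  |V_\Delta|\le2s\,S_\Delta+\theta(2s)^d .
\end{equation}

Delete from $V_\Delta$ all vertices on steep lines. Then, as long as some line has at least
one and at most $2\theta s$ remaining vertices, delete them. At most $(2s)^{d-1}$ lines meet
$\Delta$, so the number of deletions is at most the right side of \eqref{eq:steep}. Suppose
that a vertex $h_1\cap\cdots\cap h_d$ survives. Replace $h_1,\ldots,h_d$ in turn, each time
moving to a survivor on the line formed by the other $d-1$ current hyperplanes. There are
more than $2\theta s$ choices at each step, counting the choice of staying put, and the
final ordered $d$-tuple determines them all. So we reach at least $(2\theta s)^d/d!$
vertices. No steep line is used, so their levels are within $d(2j+d)$ of the initial level.
They therefore lie in a band of $O(j)$ levels of $\A(H_\Delta)$. By Lemma~\ref{lem:band},
such a band has $O(s^da^{-\gamma})$ vertices. For large $a$ this is a contradiction, and
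\eqref{eq:steep} follows.

Since $\Phi\le\sum_\Delta\omega(\Delta)|V_\Delta|$, inequality \eqref{eq:steep} and the
choice of $\theta$ give
\begin{equation}\label{eq:many}
  \sum_\Delta\omega(\Delta)S_\Delta\ge\Phi/(4s).
\end{equation}

Fix an optimal $(ij,j)$-approximation $T_i$ for each $i$. Let $\ell$ be steep in $\Delta$,
with $u,v\in\ell\cap V_\Delta$ and $\lambda(v)\ge\lambda(u)+2j+d$. Put
$i=\lceil(\lambda(u)+d)/j\rceil$. Then $\lambda(u)+d\le ij$ and $ij+j\le\lambda(v)$, so $u$
is strictly below $T_i$ and $v$ is strictly above it. Charge the pair $(\ell,\Delta)$ to a
simplex $\sigma$ of $T_i$ that meets the segment $uv$.

The convex set $\ell\cap\sigma$ contains neither $u$ nor $v$, so it lies in
$uv\subseteq\Delta^*$. Thus $\ell$ and $\sigma$ determine $\Delta$. Only $O(j)$ hyperplanes
meet $\sigma$, so $\sigma$ is charged $O(j^{d-1})$ times. Finally, the levels in $\Delta$
vary by at most $2s$, so $\omega(\Delta)\le e^2e^{-|ij-k|/s}$. Therefore
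\[
  \sum_\Delta\omega(\Delta)S_\Delta=O\Bigl(j^{d-1}\sum_ie^{-|ij-k|/s}\opt(ij,j)\Bigr).
\]
Comparing this with \eqref{eq:many} completes the proof.
\end{proof}

\subsection{Terrains with no crossing condition}

The next bounds hold even if the simplices may be crossed by any number of hyperplanes.

\begin{lemma}\label{lem:copy}
Let $G$ be a set of $N$ hyperplanes in general position with $V$ vertices at level $\kappa$.
Let $j\ge1$, $k\ge j\kappa$ and $n\ge jN+k$. Then there is an arrangement of $n$ hyperplanes
in general position in which every piecewise linear terrain between $L_k$ and $L_{k+j-1}$
has $\Omega(V)$ simplices.
\end{lemma}

\begin{proof}
Fix a box $\Omega\subset\R^{d-1}$ that contains the projections of all vertices of $\A(G)$.
Replace each hyperplane of $G$ by $j$ slightly perturbed copies. Add $k-j\kappa$ hyperplanes
that pass far below these over $\Omega$, and let the remaining hyperplanes pass far above.
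As the perturbation tends to $0$, both $L_k$ and $L_{k+j-1}$ converge, uniformly over
$\Omega$, to the $\kappa$-level $L$ of $G$.

Suppose that terrains with $F$ simplices exist for arbitrarily small perturbations. Clip
them to $\Omega$, retriangulate them with $O(F)$ simplices, and pass to a subsequence along
which all vertices converge. The limit simplices with full-dimensional projections lie in
$L$ and cover it over $\Omega$. No hyperplane of $G$ crosses such a simplex $\sigma$, since
the level is $\kappa$ at all generic points of $\sigma$. So $\sigma$ lies in a closed cell of
$\A(G)$, and every vertex of $\A(G)$ in $\sigma$ is a vertex of $\sigma$. Hence $V=O(F)$.
\end{proof}

Let $k\le n/2$ and $1/k\le\eps\le1$. Put $j=\lfloor\eps k\rfloor+1$ and
$N=\lfloor n/(2j)\rfloor$. If $G$ attains the Clarkson--Shor bound, then one of its levels
$\kappa\le k/j$ has $\Omega(N^{\fl}\eps^{1-\ce})$ vertices. (We may assume that $N$ is large,
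as otherwise $r$ and $1/\eps$ are bounded.) This proves the following.

\begin{theorem}\label{thm:plain}
For all $k\le n/2$ and $1/k\le\eps\le1$ with $(1+\eps)k<n$, there is an arrangement of $n$
hyperplanes in which every piecewise linear terrain between the levels $k$ and $(1+\eps)k$
has $\Omega(r^{\fl}/\eps^{d-1})$ simplices.
\end{theorem}

The gap between Theorems~\ref{thm:eps} and~\ref{thm:plain} comes from the $k$-set problem.
Let $\alpha_d$ be the infimum of all $\alpha$ such that $N$ hyperplanes always have
$O(N^{d-1+\alpha})$ vertices at each level. Let $\beta_d$ be the infimum of all $\beta$ for
which Theorem~\ref{thm:eps} holds with size $O(r^{\fl}/\eps^\beta)$.

\begin{corollary}\label{cor:kset}
$d-1+\alpha_d\le\beta_d\le d-1+2\alpha_d$.
\end{corollary}

\begin{proof}
For the first inequality, use Lemma~\ref{lem:copy} with $j=2$, $k=2N$, $n=4N$ and
$\eps=1/k$.

For the second, let $\alpha>\alpha_d$. It suffices to prove Lemma~\ref{lem:band} with
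$\gamma=1-2\alpha$, and we may assume that this is positive. For $b\le\sqrt N$, add up the
bounds for the $b$ levels. For $\sqrt N<b\le N$, take a $p$-sample with $p=N/b^2$, so that
$pb=\sqrt{pN}=N/b$. By Chebyshev's inequality, each of the $V$ vertices of the band appears,
with probability at least $p^d/2$, in one fixed band of $O(N/b)$ levels of the sample. Hence
$p^dV=O((N/b)(pN)^{d-1+\alpha})$, that is, $V=O(N^d(b/N)^{1-2\alpha})$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Approximating all the levels}

When we sum Theorem~\ref{thm:main} over many levels, bounds on $k$-sets are no longer needed.
For example, $\sum_i\Phi(ij,j)=O(n^d)$. So the whole arrangement can be divided into layers
by non-crossing $(ij,j)$-approximations of total size $O((n/j)^d)$.

For relative error $0<\eps\le1$, put $k_0=0$, $j_i=\max\{1,\lfloor\eps k_i\rfloor\}$ and
$k_{i+1}=k_i+j_i$. For each $i$ with $k_{i+1}\le n$, let $T_i$ be the
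$(k_i,j_i)$-approximation given by Theorem~\ref{thm:main}. Then $T_0\le T_1\le\cdots$.

The Clarkson--Shor bound gives $\Phi(0,K)=O(n^{\fl}K^{\ce})$ for every $K\ge1$. Let
$K\ge1/\eps$, and consider the indices with $K\le k_i<2K$. For them
$\eps K/2\le j_i\le2\eps K$, so $\sum_ie^{-|\lambda-k_i|/j_i}=O(e^{-\lambda/(2K)})$ for every
$\lambda\ge0$. Their terrains have total size
\[
  O\bigl(\Phi(0,2K)/(\eps K)^d\bigr)=O\bigl((n/K)^{\fl}/\eps^d\bigr).
\]
For $K\le n/4$ there are $\Theta(1/\eps)$ such terrains, so their average size is
$O((n/K)^{\fl}/\eps^{d-1})$. In the same way, the terrains with $k_i<1/\eps$ have total size
$O(\Phi(0,1/\eps))$. Summing over $K=2^t/\eps$, for $t\ge0$, gives the following.

\begin{theorem}\label{thm:all}
The terrains $T_i$ have total size $O(n^{\fl}/\eps^{\ce})$.
\end{theorem}

For $\eps\ge1/n$ this is tight in the worst case, because the terrains with $k_i<1/\eps$ are
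exact levels.

\subsection{Approximate halfspace range counting}

By duality, the task is to estimate the level of a query point $q$. If $q$ is not strictly
above $T_0=L_0$, then $\lambda(q)=0$. Otherwise let $T_i$ be the last terrain strictly below
$q$. Then $k_i+1\le\lambda(q)\le k_{i+2}-1$, and the two bounds differ by
$(j_i-1)+(j_{i+1}-1)\le3\eps(k_i+1)$.

For $d=3$, store the projection of each terrain in a planar point location structure of
linear size, and find $i$ by binary search among the $O(\eps^{-1}\log n)$ terrains. After
rescaling $\eps$, Theorem~\ref{thm:all} yields the following.

\begin{theorem}
For $n$ planes in general position in $\R^3$ and $0<\eps\le1$, there is a data structure of
size $O(n/\eps^2)$ that returns the level of a query point, up to a factor $1+\eps$, in
$O(\log n\cdot\log(\eps^{-1}\log n))$ time.
\end{theorem}

\end{document}
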